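\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem*{claim}{Claim}
\newtheorem*{notat}{Notations and conventions}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\Cp}{Cap}
\DeclareMathOperator{\Q}{Q}
\newcommand{\HSpec}{H\text{-}\!\Spec}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\ant}{\mathsf{S}}
\newcommand{\byH}{{:}H}

\begin{document}

\title{Prime Strata of Locally Finite Cocommutative Hopf Actions}
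\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a locally finite action of a cocommutative Hopf algebra $H$ on an algebra $A$ over an arbitrary field, we identify each $H$-stratum of $\Spec A$ with the $H$-prime spectrum of a commutative algebra. This removes the hypotheses of integrality and algebraic closedness from the stratification theorem of Lorenz, Nguyen and Yammine. We also determine which spaces occur. If the coefficient Hopf algebra is finitely generated, then each stratum is homeomorphic to a homogeneous space whose residue fields are the hearts of the primes, and every homogeneous space arises. In general, a stratum is an inverse limit of homogeneous spaces.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection{}
Let a Hopf algebra $H$ over a field $k$ act on a $k$-algebra $A$, so that $A$ is a left $H$-module algebra. An \emph{$H$-ideal} is an $H$-stable ideal. A proper $H$-ideal is \emph{$H$-prime} if it contains a product of two $H$-ideals only when it contains one of them. The $H$-primes form a space $\HSpec A$, with closed sets defined by containment of $H$-ideals. For $P\in\Spec A$, the \emph{core} $P\byH=\{a\in A\mid H.a\subseteq P\}$ is $H$-prime. Hence $\Spec A$ is partitioned into the \emph{strata}
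\[
\Spec_IA=\{P\in\Spec A\mid P\byH=I\}\qquad(I\in\HSpec A),
\]
which we equip with the Jacobson--Zariski topology. We write $\cC E$ for the extended center of a ring $E$. The field $\cC(A/P)$ is the \emph{heart} of $P$.

Suppose from now on that $H$ is cocommutative and that the action is \emph{locally finite}, meaning that each $H.a$ is finite dimensional. The action then comes from a coaction $A\to A\otimes\cO$ of a Hopf subalgebra $\cO$ of the finite dual $H^\circ$. Any such $\cO$ is called a \emph{coefficient Hopf algebra}. It is commutative, so $G=\Spec\cO$ is an affine group scheme. For $I\in\HSpec A$, the action extends to $\cC(A/I)$ by Lemma~\ref{L:extend} below, and we put
\[
C_I=\cC(A/I)\otimes\cO\qquad\text{and}\qquad F_I=\cC(A/I)^H.
\]
The first is a commutative $H$-module algebra and the second is a field.

\subsection{}
Goodearl and Letzter \cite{GL} described the strata of a torus action on a noetherian algebra as spectra of Laurent polynomial algebras. Over an algebraically closed field, Lorenz removed the noetherian hypothesis \cite{L14} and gave a commutative description of the strata for connected algebraic groups \cite[Theorem 9]{L09}. The most general result of this kind known to us is due to Lorenz, Nguyen and Yammine \cite[Theorem 1]{LNY}. They assume that $k$ is algebraically closed and that the action is \emph{integral}, that is, $\cO$ is a domain. They then obtain an order isomorphism between $\Spec_IA$ and the set of $H$-stable primes of $C_I$. Our first result shows that both assumptions can be dropped.

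\begin{thm}\label{T:strat}
Let $H$ be a cocommutative Hopf algebra over any field, acting locally finitely on $A$ with coefficient Hopf algebra $\cO$. For each $I\in\HSpec A$, there is a homeomorphism
\[
c\colon\Spec_IA\longrightarrow\HSpec C_I
\]
such that, for $P,P'\in\Spec_IA$,
\begin{enumerate}
\item[(i)] $P\subseteq P'$ is equivalent to $c(P)\subseteq c(P')$;
\item[(ii)] $\cC(C_I/c(P))\cong\cC((A/P)\otimes\cO)$.
\end{enumerate}
\end{thm}

Under the hypotheses of \cite{LNY}, the algebra $(A/P)\otimes\cO$ is prime \cite[Lemma 11.19]{L18}. Then (ii) shows that $C_I/c(P)$ is a domain with field of fractions $\cC((A/P)\otimes\cO)$, so Theorem~\ref{T:strat} contains their theorem. Their proof depends on the primeness of $A/I$. In the present setting $G$ may be disconnected or non-reduced, and $A/I$ need not even be semiprime.

\subsection{}
The second result says which spaces occur as strata, and it computes the hearts themselves. Let $F/k$ be a field extension. By a \emph{homogeneous space of $G$ over $F$} we mean a $G_F$-stable locally closed subscheme $X$ of the projective space of a finite-dimensional representation of $G_F$, such that $X_L$ is the orbit of an $L$-point for some field extension $L/F$. For $G$ of finite type, Chevalley's theorem shows that every quotient of $G_F$ by a closed subgroup scheme is of this form. The residue field at a point $\xi$ of a scheme is denoted by $\kappa(\xi)$.

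\begin{thm}\label{T:hom}
Keep the hypotheses of Theorem~\ref{T:strat} and let $G=\Spec\cO$.
\begin{enumerate}
\item[(a)] If $\cO$ is finitely generated, then there are a homogeneous space $X_I$ of $G$ over $F_I$ and a homeomorphism $\xi\colon\Spec_IA\to X_I$ such that
\[
\cC(A/P)\cong\kappa(\xi(P))\quad\text{over }F_I\qquad(P\in\Spec_IA).
\]
\item[(b)] For arbitrary $\cO$, there are a directed inverse system $(X_V)$ of homogeneous spaces of $G$ over $F_I$ and a homeomorphism $P\mapsto(\xi_V(P))$ from $\Spec_IA$ to the topological space $\varprojlim X_V$, with $\cC(A/P)\cong\varinjlim\kappa(\xi_V(P))$ over $F_I$.
\item[(c)] Conversely, let $\cO\subseteq H^\circ$ be a finitely generated Hopf subalgebra. Every homogeneous space of $G$ over any extension field $F$ of $k$ is isomorphic to $X_I$, with $F_I=F$, for some $A$ and $I$.
\end{enumerate}
\end{thm}

Part (a) applies, for a suitable choice of $\cO$, to every finitely generated algebra $A$.

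\subsection{}
A prime is \emph{rational} if its heart is algebraic over $k$. For algebraic groups over an algebraically closed field, the rational ideals of a stratum with $F_I=k$ form one orbit. This is due to M{\oe}glin and Rentschler \cite{MR} and Vonessen \cite{Vo} under finiteness hypotheses on $A$, and to Lorenz \cite{L08} in general. It is the closest predecessor of Theorem~\ref{T:hom}, which covers all primes of all strata. We have not found Theorem~\ref{T:hom} in the literature, even for connected algebraic groups.

\begin{cor}\label{C:main}
Assume that $\cO$ is finitely generated and let $I\in\HSpec A$.
\begin{enumerate}
\item[(a)] The space $\Spec_IA$ is noetherian, Jacobson and catenary. For every $P\in\Spec_IA$, the field extension $\cC(A/P)/F_I$ is finitely generated and
\[
\operatorname{ht}(P/I)+\operatorname{trdeg}_{F_I}\cC(A/P)=\dim X_I\le\dim G.
\]
\item[(b)] The stratum contains a rational ideal if and only if $F_I/k$ is algebraic. In that case its rational ideals are its maximal members, and they correspond to the closed points of $X_I$.
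\item[(c)] If $G$ is split solvable, then $X_I$ is the spectrum of an algebra
\[
F_I[x_1,\dots,x_m,y_1^{\pm1},\dots,y_n^{\pm1}]\qquad\text{with } m+n\le\dim G.
\]
\end{enumerate}
\end{cor}

For this class of actions, (b) supplies the description of rational strata that is asked for in \cite[\S3.2]{L20}. Part (c) extends the Goodearl--Letzter description from tori to split solvable groups.

\subsection{}
Section~\ref{S:gen} collects preliminaries. In Section~\ref{S:fam}, Capelli polynomials are used to show that a finite-dimensional $H$-submodule $V\subseteq A$ has the same rank over the hearts of all primes of a stratum. The stratum therefore maps to a Grassmannian of quotients of $V$. In Section~\ref{S:strata} we show that the image is a homogeneous space. This gives parts (a) and (b) of Theorem~\ref{T:hom}, and Theorem~\ref{T:strat} is obtained by passing to generic points. Section~\ref{S:ex} contains the remaining proofs, and examples showing that Theorem~\ref{T:hom} fails without local finiteness or without cocommutativity.

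\begin{notat}
Rings have a unit and $\otimes$ means $\otimes_k$. Antipodes are denoted by $\ant$, and Sweedler notation is used without summation signs. Except in \S\ref{SS:examples}, $H$ is cocommutative and acts locally finitely on $A$, with coefficient Hopf algebra $\cO$ and $G=\Spec\cO$. The letter $R$ always denotes a commutative algebra.
\end{notat}

\section{Generalities on actions}\label{S:gen}

\subsection{Extended centers}
An ideal of a ring $E$ is \emph{dense} if its left and right annihilators vanish. We use the symmetric ring of quotients $\Q E$ for the dense ideals; see \cite[Appendix E]{L18}. Each $q\in\Q E$ satisfies $qN+Nq\subseteq E$ for some dense ideal $N$, and dense ideals of $E$ have zero annihilators in $\Q E$. The center of $\Q E$ is $\cC E$. Every bimodule map from a dense ideal to $E$ is multiplication by a unique element of $\cC E$.

A homomorphism $\varphi\colon E\to B$ is \emph{centralizing} if $B$ is generated by $\varphi(E)$ and its centralizer. We need the following extension lemma of Lorenz \cite[Lemma 1]{L20}; see also \cite[Lemma 4]{L08}.
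\begin{enumerate}
\item[(E)] Let $\varphi\colon E\to B$ be centralizing. Let $\cC_\varphi$ consist of all $z\in\cC E$ such that $zN\subseteq E$ for some ideal $N$ of $E$ with $\varphi(N)B$ dense in $B$. Then $\cC_\varphi$ is a subring, and $\varphi$ extends uniquely to a homomorphism $E\,\cC_\varphi\to B\,\cC B$. The extension maps $\cC_\varphi$ into $\cC B$.
\end{enumerate}

\begin{lem}\label{L:between}
Let $E\subseteq B$ be rings, with $B$ generated by $E$ and the center of $B$. Suppose that for every $b\in B$ there is an ideal $N$ of $E$ such that $Nb+bN\subseteq E$ and $NB$ is dense in $B$. Then the inclusion extends to an isomorphism $E\,\cC E\cong B\,\cC B$ that maps $\cC E$ onto $\cC B$.
\end{lem}

\begin{proof}
Let $J$ be a dense ideal of $E$. If $Jb=0$ and $N$ is chosen for $b$, then $bN=0$, and hence $b=0$. By symmetry, $JB$ is dense. Thus (E) gives a map $E\,\cC E\to B\,\cC B$. It is injective, since nonzero ideals of $E\,\cC E$ meet $E$.

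It remains to show that each $z\in\cC B$ comes from $\cC E$. Put $J=\{a\in E\mid za\in E\}$ and take a dense ideal $N'$ of $B$ with $zN'\subseteq B$. For $n\in N'$, the product $N$ of ideals chosen for $n$ and for $zn$ satisfies $Nn+nN\subseteq J$. So $bJ=0$ implies $bn=0$ for all $n\in N'$, and then $b=0$. The other side is similar. Hence $J$ is dense, and multiplication by $z$ on $J$ defines the required element of $\cC E$.
\end{proof}

\subsection{Extending the action}\label{SS:PhiD}
Let $D$ be a finite-dimensional subcoalgebra of $H$, so that $D^*$ is a commutative algebra. For an $H$-module $M$, the formula
\[
(\Phi_Df)(h)=h_1.f(h_2)
\]
defines a $D^*$-linear automorphism of $\Hom_k(D,M)=M\otimes D^*$. Its inverse has $\ant h_1$ in place of $h_1$. A subspace $M'$ is $H$-stable if and only if every $\Phi_D$ maps $M'\otimes D^*$ onto itself. By cocommutativity, $\Phi_D$ respects products in a module algebra, and also the action of a module algebra on an $H$-equivariant module. These maps are finite-dimensional versions of the map $\Phi$ of \cite{LNY}.

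For pointed $H$, the next lemma is known; see \cite{Mo} and \cite[Lemma 10]{LNY}.

\begin{lem}\label{L:extend}
The action of $H$ on $A$ extends uniquely to $\Q A$, and $\cC A$ is $H$-stable.
\end{lem}

\begin{proof}
Let $R$ be finite dimensional over $k$ and let $J$ be a dense ideal of $A\otimes R$. We first show that $J\cap A$ is dense in $A$. Suppose that $b(J\cap A)=0$ with $0\ne b\in A$. Let $\widehat A$ be the injective hull of the right $A$-module $A$. The map $a\mapsto ba$ on $A/(J\cap A)$ extends to an $A$-linear map $(A\otimes R)/J\to\widehat A$. Therefore the annihilator of $J$ in the right $A\otimes R$-module
\[
\Hom_A(A\otimes R,\widehat A)=\widehat A\otimes R^*
\]
is a nonzero submodule. It meets the essential $A$-submodule $A\otimes R^*$. Since the radical of $R$ is nilpotent, it also meets $A\otimes\operatorname{soc}R^*$. Every simple $R$-module embeds in $R$, so $A\otimes\operatorname{soc}R^*$ embeds in a free $A\otimes R$-module. This contradicts the density of $J$. The other annihilator is treated in the same way.

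The ideals $N\otimes R$, with $N$ dense in $A$, are thus cofinal among the dense ideals of $A\otimes R$. As $\dim_kR<\infty$, it follows that $\Q(A\otimes R)=\Q A\otimes R$.

Now take $R=D^*$. The automorphism $\Phi_D$ of $A\otimes D^*$ extends to $\Q A\otimes D^*$, and we put $h.q=\Phi_D(q)(h)$ for $h\in D$ and $q\in\Q A$. If $qN\subseteq A$ with $N$ dense, then $\Phi_D(q)$ is determined by the equations $\Phi_D(q)\Phi_D(a)=\Phi_D(qa)$ for $a\in N$, because $\Phi_D(N)$ generates a dense ideal. This proves independence of $D$ and uniqueness. The same argument applies to the two algebra maps $\Q A\to\Q A\otimes(D\otimes D')^*$ given by $h.(h'.q)$ and $(hh').q$. They agree on $A$, so they are equal, and we have an action. Finally, $\Phi_D$ preserves the center $\cC A\otimes D^*$.
\end{proof}

\subsection{The group scheme $G$}
Write the coaction as $\delta a=a_0\otimes a_1$. A subspace of $A$ is $H$-stable if and only if it is a subcomodule. Each $g\in G(R)$ acts on $A\otimes R$ by the $R$-algebra automorphism $a\mapsto a_0\otimes g(a_1)$. Let $\gamma\in G(\cO)$ be the universal point, given by $\mathrm{Id}_\cO$. Then $\gamma^{-1}$ acts on $A\otimes\cO$ by
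\[
\Psi(a\otimes f)=a_0\otimes\ant(a_1)f.
\]
We let $H$ act on $\cO$ by $h.f=f_1\langle f_2,h\rangle$, and diagonally on tensor products. By \cite[Proposition 6(d)]{LNY}, which holds over any field and for any $\cO$, there is a bijection
\begin{equation}\label{E:LNY}
\{\text{ideals of }A\}\longrightarrow\{H\text{-ideals of }A\otimes\cO\},\qquad J\mapsto\Psi(J\otimes\cO).
\end{equation}

\subsection{Orbits}
We recall some standard facts about the action of $G_F$ on the projective space of a finite-dimensional representation. The action factors through a quotient of finite type, over which $G_F$ is faithfully flat \cite[3.3, 14.1]{Wa}. So the orbit theorem \cite[III, \S3, 5.2]{DG} applies and gives (O1).
\begin{enumerate}
\item[(O1)] For a point $\xi$ with values in a field $L\supseteq F$, the orbit map is a faithfully flat morphism from $G_L$ onto a locally closed subscheme. This subscheme, the \emph{orbit}, is the quotient of $G_L$ by the stabilizer of $\xi$. It is open and dense in the scheme-theoretic image of the orbit map. Orbits are compatible with field extension, and two orbits that meet are equal.
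\item[(O2)] A homogeneous space is equidimensional and Cohen--Macaulay. In particular, it has no embedded points. An equivariant $F$-morphism between homogeneous spaces over $F$ is faithfully flat.
\item[(O3)] Let $X$ be homogeneous, $\xi\in X(L)$, and $\zeta\in X(R)$ for an $L$-algebra $R$. Then the transporter $\{g\mid g\xi=\zeta\}$ is a closed subscheme of $G_R$ that is faithfully flat over $R$.
\end{enumerate}
The first assertion of (O2) holds because, over an algebraic closure, all closed points have isomorphic local rings and the Cohen--Macaulay locus is open and nonempty. The last assertion of (O2) follows from (O1). In (O3), the transporter is a base change of the orbit map.

\section{Families of prime factors}\label{S:fam}

To study $\Spec_IA$ we may replace $A$ by $A/I$. Accordingly, \emph{in Sections~\ref{S:fam} and~\ref{S:strata} the algebra $A$ is $H$-prime}, and we put
\[
Z=\cC A,\qquad F=Z^H.
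\]
Let $\cV$ be the directed set of nonzero finite-dimensional $H$-submodules of $A$. Its union is $A$. The stratum $\Spec_0A$ is nonempty: Zorn's Lemma gives an ideal maximal among those that contain no member of $\cV$, and this ideal is prime because $A$ is $H$-prime.

\subsection{The field of invariants}
The identity $(h.a)b=h_1.(a(\ant h_2.b))$ and its mirror image show that annihilators of $H$-ideals are $H$-ideals. So every nonzero $H$-ideal of $A$ is dense. The same identity shows that the elements of $F$ are exactly those given by $H$-linear bimodule maps from nonzero $H$-ideals to $A$. The ring $F$ is a field \cite[Lemma 1.4]{Ma}, \cite[\S2.2]{L20}.

The following lemma is an equivariant form of a standard fact on centrally closed algebras; compare \cite{EMO}, \cite{Ma}.

\begin{lem}\label{L:scalar}
Let $L/F$ be a field extension, with trivial $H$-action. Every nonzero $H$-ideal $N$ of $AF\otimes_FL$ contains a nonzero $H$-ideal of $A$.
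\end{lem}

\begin{proof}
Choose $0\neq\sum_{i=1}^na_i\otimes l_i\in N$ with $n$ minimal. The $l_i$ are independent over $F$. After multiplying by a suitable element of $A$, we may assume that all $a_i\in A$. Then
\[
M=\Big\{(b_i)\in A^n\ \Big|\ \sum b_i\otimes l_i\in N\Big\}
\]
is a nonzero $H$-stable subbimodule. By minimality of $n$, the first projection maps $M$ isomorphically onto an $H$-ideal $J$. Hence there are $z_i\in F$, with $z_1=1$, such that $b_i=z_ib_1$ on $M$. Now $J\otimes\sum z_il_i\subseteq N$ and $\sum z_il_i\ne0$, so $J\subseteq N$.
\end{proof}

\subsection{Capelli ranks}\label{SS:capelli}
For elements $v_1,\dots,v_n$ of a ring and a tuple $u=(u_0,\dots,u_n)$ of elements of that ring, put
\[
\Cp(v_1,\dots,v_n;u)=\sum_{\sigma\in S_n}\operatorname{sgn}(\sigma)\,u_0v_{\sigma1}u_1\cdots v_{\sigma n}u_n.
\]
This is multilinear and alternating in the $v_i$. We use the following classical criterion \cite[Theorem 2.3.7]{BMM}.
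\begin{enumerate}
\item[(C)] Elements $v_1,\dots,v_n$ of a prime ring $E$ are linearly dependent over $\cC E$ if and only if $\Cp(v_1,\dots,v_n;u)=0$ for all $u\in E^{n+1}$.
\end{enumerate}

For $V\in\cV$, let $J_n(V)$ be the span of all $\Cp(v_1,\dots,v_n;u)$ with $v_i\in V$ and $u\in A^{n+1}$. It is an ideal. It is $H$-stable, because cocommutativity makes permutations of tensor factors $H$-linear. We have $J_1(V)\neq0$, and $J_n(V)=0$ for $n>\dim V$. Put
\[
r(V)=\max\{n\mid J_n(V)\ne0\},\qquad J_V=J_{r(V)}(V).
\]
A prime $P\in\Spec_0A$ contains $J_n(V)$ only if $J_n(V)=0$. By (C), the image of $V$ in $\Q(A/P)$ therefore spans a space of dimension $r(V)$ over $\cC(A/P)$.

\subsection{Families and contents}
Let $R$ be a commutative $k$-algebra and $x$ an ideal of $A\otimes R$. Put $B_x=(A\otimes R)/x$, let $j_x\colon A\to B_x$ be the canonical map, and put $V_x=R\,j_x(V)$. For an ideal $J$ of $A$, we abbreviate $j_x(J)B_x$ to $JB_x$. We call $x$ a \emph{family over $R$} if, for all $V\subseteq W$ in $\cV$,
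\[
V_x\text{ is projective of constant rank }r(V)\text{ and is a direct summand of }W_x.
\]
In this case $R$ embeds in $B_x$.

Families have a base change $x_{R'}$ along any map $R\to R'$, with algebra $B_x\otimes_RR'$. They are permuted by $G(R)$. Whether an $R$-submodule of $A\otimes R$ is a family can be tested after a faithfully flat extension of $R$. By \S\ref{SS:capelli}, each $P\in\Spec_0A$ gives a family over its heart $K_P=\cC(A/P)$, namely
\[
x_P=\Ker\big(A\otimes K_P\to(A/P)K_P\big).
\]

Fix a family $x$ over $R$ and write $B=B_x$. The \emph{content} of $b\in V_x$ is the ideal
\[
\ct(b)=\{\varphi(b)\mid\varphi\in\Hom_R(V_x,R)\}.
\]
It does not depend on $V$, since linear forms extend from $V_x$ to $W_x$. For a subset $M\subseteq B$, put $\ct(M)=\sum_{b\in M}\ct(b)$. By the dual basis lemma, $\ct(M)$ is the smallest ideal $\fa$ of $R$ with $M\subseteq\fa B$. Contents commute with base change, and $\ct(\lambda M)=\lambda\ct(M)$ for $\lambda\in R$.

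The next lemma is Cramer's rule for Capelli polynomials, a device familiar from the theory of polynomial identities.

\begin{lem}\label{L:cramer}
Let $\varphi\in\Hom_R(V_x,R)$ and $w\in J_VB$. There are finitely many $u_i,u_i'\in B$ such that
\[
\sum_iu_ibu_i'=\varphi(b)w\qquad\text{for all }b\in V_x.
\]
In particular, $\ct(b)J_VB\subseteq BbB$ for $b\in V_x$.
\end{lem}

\begin{proof}
The maps $b\mapsto\sum u_ibu_i'$ form an $R$-submodule of $\Hom_R(V_x,B)$ whose formation commutes with localization. Membership in a submodule is a local question, so we may assume that $V_x$ has a basis $e_1,\dots,e_r$. Then $J_VB$ is spanned over $R$ by the elements $\Cp(e_1,\dots,e_r;u)$. For $b=\sum\lambda_ie_i$ we have
\[
\Cp(e_1,\dots,e_{i-1},b,e_{i+1},\dots,e_r;u)=\lambda_i\Cp(e_1,\dots,e_r;u).
\]
The left side has the required form as a function of $b$. The lemma follows by linearity in $\varphi$ and $w$.
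\end{proof}

\begin{prop}\label{P:content}
Let $x$ be a family over $R$ and let $B=B_x$.
\begin{enumerate}
\item[(a)] $\ct(JB)=R$ for every nonzero $H$-ideal $J$ of $A$.
\item[(b)] $\ct(NN')=\ct(N)\ct(N')$ for ideals $N,N'$ of $B$. Consequently, $N$ is dense in $B$ if and only if $\ct(N)$ is dense in $R$.
\item[(c)] If $z\in\cC B$ and $zN\subseteq B$ for an ideal $N$ of $B$, then $z\ct(N)\subseteq R$.
\item[(d)] The inclusion $R\subseteq B$ extends to an isomorphism $\cC R\cong\cC B$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) The ideal $J$ contains some $V\in\cV$. The ideal $\ct(V_x)$ is the trace ideal of a projective module of positive constant rank, so it is $R$.

(b) The inclusion $\subseteq$ follows from $N\subseteq\ct(N)B$ and $N'\subseteq\ct(N')B$. Conversely, let $b\in N$ and $b'\in N'$ lie in $V_x$. Lemma~\ref{L:cramer} gives $\ct(b)\ct(b')J_V^2B\subseteq NN'$. Since $J_V^2\neq0$, taking contents and using (a) yields $\ct(b)\ct(b')\subseteq\ct(NN')$. The statement on density follows, because only the zero ideal has content $0$ and $\ct(\fa B)=\fa$ for all ideals $\fa$ of $R$.

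(c) Let $\rho\in\ct(N)$. We can write $\rho=\sum\varphi_i(b_i)$, where $b_i\in N$, all $b_i$ and $zb_i$ lie in one $V_x$, and $\varphi_i\in\Hom_R(V_x,R)$. For $w\in J_VB$, the operators of Lemma~\ref{L:cramer} commute with $z$. Hence $z\varphi_i(b_i)w=\varphi_i(zb_i)w$. As $J_VB$ is dense by (a) and (b), we obtain $z\rho=\sum\varphi_i(zb_i)\in R$.

(d) By (b), dense ideals of $R$ generate dense ideals of $B$. So (E) gives a map $\cC R\to\cC B$, which is injective because it is injective on $R$. Let $z\in\cC B$ and take a dense $N$ with $zN\subseteq B$. By (b) and (c), multiplication by $z$ maps the dense ideal $\ct(N)$ to $R$. The corresponding element of $\cC R$ maps to $z$.
\end{proof}

\subsection{The functor of families}
By (E) and Proposition~\ref{P:content}(a)--(c), the map $j_x$ extends uniquely to a homomorphism $AF\to B_x$, and this extension maps $F$ into $R$. Thus every family makes $R$ an $F$-algebra. If $z\in F$ and $J$ is a nonzero $H$-ideal with $zJ\subseteq A$, then the image $\lambda\in R$ of $z$ is characterized by
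\[
(z\otimes1-1\otimes\lambda)(J\otimes R)\subseteq x.
\]
The left side is $G(R)$-stable. So the $F$-structure is unchanged by $G(R)$, and it is compatible with base change.

For a commutative $F$-algebra $R$, let $\cX(R)$ be the set of families over $R$ that induce the given $F$-structure. Then $\cX$ is a functor with an action of $G_F$. We view $K_P$ as an $F$-algebra by means of $x_P$.

\begin{lem}\label{L:fields}
Let $x$ be a family over a field $L$. Then $P=\Ker j_x$ belongs to $\Spec_0A$, and there is a unique embedding $K_P\to L$ with $(x_P)_L=x$.
\end{lem}

\begin{proof}
By Proposition~\ref{P:content}(b),(d), the ring $B_x$ is prime with extended center $L$. Since $j_x$ is centralizing, $P$ is prime, and $P\byH=0$ by Proposition~\ref{P:content}(a). By (E), the embedding $A/P\to B_x$ extends uniquely to $(A/P)K_P$, and the extension maps $K_P$ into $L$. The induced surjection $B_{x_P}\otimes_{K_P}L\to B_x$ is bijective, because each $V\in\cV$ spans a subspace of dimension $r(V)$ on both sides. Any embedding as in the lemma gives such an extension, so it is unique.
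\end{proof}

\section{Prime strata}\label{S:strata}

\subsection{Orbits in Grassmannians}
For $V\in\cV$ put $r=r(V)$, and let $\Gr_V$ be the Grassmannian over $F$ of rank $r$ locally free quotients of $V\otimes F$. Let $\cE_V$ be its universal quotient bundle. The surjections $V\otimes R\to V_x$ define a $G_F$-equivariant natural map
\[
p_V\colon\cX(R)\to\Gr_V(R).
\]

We translate equations on $\Gr_V$ into identities in $A$. For $d\ge1$ put $T_d=(\bigwedge^rV)^{\otimes d}\otimes F$. Its elements represent all forms of degree $d$ in the Pl\"ucker coordinates. For $s=\alpha_1\otimes\dots\otimes\alpha_d$ with $\alpha_i\in\bigwedge^rV$, and for $\mathbf u=(u^1,\dots,u^d)\in(A^{r+1})^d$, put
\[
\Cp_s(\mathbf u)=\Cp(\alpha_1;u^1)\cdots\Cp(\alpha_d;u^d).
\]
Given a field extension $L/F$, linearity in $s$ defines $\Cp_s(\mathbf u)\in AF\otimes_FL$ for all $s\in T_d\otimes_FL$.

Let $R$ be an $L$-algebra and $y\in\cX(R)$. Extend $j_y$ to an $L$-algebra map $AF\otimes_FL\to B_y$. Suppose first that $V_y$ has a basis $e=(e_1,\dots,e_r)$. Write the image of $s$ in $(\bigwedge^rV_y)^{\otimes d}$ as $s(y)(e_1\wedge\dots\wedge e_r)^{\otimes d}$, with $s(y)\in R$. Then
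\begin{equation}\label{E:value}
j_y\Cp_s(\mathbf u)=s(y)\,\Cp(e;j_yu^1)\cdots\Cp(e;j_yu^d).
\end{equation}
As $\mathbf u$ varies, the products of Capelli values on the right span $J_V^dB_y$, which is a faithful $R$-module. Therefore
\begin{equation}\label{E:vanish}
s\text{ vanishes at }p_V(y)\iff j_y\circ\Cp_s=0.
\end{equation}
Both conditions are local on $\Spec R$, so \eqref{E:vanish} holds for every $y\in\cX(R)$.

Since $\Spec_0A\neq\emptyset$, we can fix a field $K\supseteq F$ and a family $x_0\in\cX(K)$.

\begin{prop}\label{P:orbit}
For each $V\in\cV$ there is a homogeneous space $X_V\subseteq\Gr_V$ of $G$ over $F$ such that $p_V(\cX(R))\subseteq X_V(R)$ for all $R$.
\end{prop}

\begin{proof}
Let $Y_V\subseteq\Gr_V$ be the closed subscheme defined by all $s\in T_d$, $d\geq1$, with $\Cp_s=0$. By \eqref{E:vanish}, every $p_V(y)$ factors through $Y_V$.

\begin{claim}
For any field $L\supseteq F$ and any $x\in\cX(L)$, the scheme-theoretic image of the orbit map of $p_V(x)$ is $(Y_V)_L$.
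\end{claim}

Put $R=L\otimes\cO$ and $y=\gamma x_R$. The orbit map is $p_V(y)$. The automorphism $\gamma^{-1}$ identifies $B_y$ with $B_x\otimes\cO$, and it identifies $j_y$ with
\[
(j_x\otimes\ant)\circ\delta\colon AF\otimes_FL\longrightarrow B_x\otimes\cO,
\]
where $\delta$ has been extended $L$-linearly. The kernel of this map is the largest $H$-ideal of $AF\otimes_FL$ inside $\Ker j_x$. By Proposition~\ref{P:content}(a), it contains no nonzero $H$-ideal of $A$. Lemma~\ref{L:scalar} now shows that
\begin{equation}\label{E:injective}
j_y\text{ is injective for }y=\gamma x_{L\otimes\cO}.
\end{equation}
By \eqref{E:vanish}, a form $s\in T_d\otimes_FL$ vanishes on the orbit map if and only if $\Cp_s=0$. This condition is a system of linear equations defined over $F$. Its solutions are therefore spanned by the solutions in $T_d$, and the claim follows.

By (O1), the orbit $\Omega(x)$ of $p_V(x)$ is open and dense in $(Y_V)_L$. Two such orbits meet, so $\Omega(x)=\Omega(x')$ for all $x,x'\in\cX(L)$. Apply this to the two base changes of $x_0$ to each residue field of $K\otimes_FK$. It shows that the two inverse images of $\Omega(x_0)$ in $(Y_V)_{K\otimes_FK}$ coincide. Hence $\Omega(x_0)$ is the full inverse image of its image $X_V$ in $Y_V$. The projection $(Y_V)_K\to Y_V$ is open, so $X_V$ is a dense open subscheme of $Y_V$ with $(X_V)_K=\Omega(x_0)$. Stability under $G_F$ can be checked over $K$. Thus $X_V$ is a homogeneous space.

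For a field $L$ and $x\in\cX(L)$, passage to a common extension of $K$ and $L$ shows that $p_V(x)\in X_V(L)$. For general $y\in\cX(R)$, the morphism $p_V(y)\colon\Spec R\to Y_V$ therefore sends every point into the open subscheme $X_V$.
\end{proof}

Let $V\subseteq W$. The image of $V$ in $\cE_W|_{X_W}$ spans a subbundle of rank $r(V)$. Indeed, this can be checked after pulling back along the faithfully flat map $G_K\to X_W$ given by $x_0$, and there it holds because $\gamma x_0$ is a family. We obtain an equivariant morphism $X_W\to\Gr_V$, which factors through $X_V$ since it does so after the same pullback. These morphisms form an inverse system compatible with the maps $p_V$. They are faithfully flat by (O2).

\begin{prop}\label{P:represent}
\leavevmode
\begin{enumerate}
\item[(a)] The maps $p_V$ give a bijection $\cX(R)\to\varprojlim X_V(R)$ for every commutative $F$-algebra $R$.
\item[(b)] Let $x,x'\in\cX(L)$ for a field $L$. Then $gx_{L'}=x'_{L'}$ for some field extension $L'/L$ and some $g\in G(L')$.
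\end{enumerate}
\end{prop}

\begin{proof}
A family $x$ is the union of the kernels of the maps $V\otimes R\to V_x$. This gives injectivity in (a).

Let $(\zeta_V)\in\varprojlim X_V(R)$, and let $y\subseteq A\otimes R$ be the union of the kernels of the corresponding quotient maps of $V\otimes R$. By the construction of the transition maps, $y\cap(V\otimes R)$ is the kernel belonging to $\zeta_V$. Let $x\in\cX(L)$ be any family over a field, and put $R_1=R\otimes_FL$. By (O3), the transporter from $p_V(x)$ to $\zeta_V$ over $R_1$ is the spectrum of a faithfully flat $R_1$-algebra $R_V$. These algebras form a direct system. Its limit $R'$ is faithfully flat over $R_1$, and hence over $R$. The tautological point $g\in G(R')$ satisfies $g\,p_V(x)=\zeta_V$ for all $V$, so
\[
y\otimes_RR'=gx_{R'}.
\]
By faithful flatness, $y$ is a family and induces the given $F$-structure. This proves (a). For (b), take $R=L$ and $\zeta_V=p_V(x')$, and let $L'$ be a residue field of $R'$.
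\end{proof}

\subsection{Proof of Theorem~\ref{T:hom}(a) and (b)}\label{SS:proofhom}
For $P\in\Spec_0A$, let $\xi_V(P)\in X_V$ be the point underlying $p_V(x_P)$.

Conversely, take a point $(\xi_V)$ of the topological inverse limit and put $\kappa=\varinjlim\kappa(\xi_V)$. Proposition~\ref{P:represent}(a) provides a family $x\in\cX(\kappa)$ such that every family over a field with underlying points $(\xi_V)$ is a base change of $x$. Let $P=\Ker j_x$. By Lemma~\ref{L:fields}, $P\in\Spec_0A$ and $x$ is a base change of $x_P$. So $\xi_V(P)=\xi_V$ for all $V$. Any prime $P'$ with the same image has $x_{P'}$ equal to a base change of $x$, which forces $P'=P$. Thus $P\mapsto(\xi_V(P))$ is bijective.

We have also obtained $F$-embeddings $K_P\to\kappa\to K_P$ whose composite takes $x_P$ to itself. The composite is the identity by the uniqueness in Lemma~\ref{L:fields}. Hence $K_P\cong\kappa$.

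Next we compare the topologies. An element $a\in V$ lies in $P$ if and only if the section of $\cE_V$ defined by $a$ vanishes at $\xi_V(P)$. This is a closed condition on $X_V$. In the other direction, the closed subsets of $X_V$ are intersections of zero sets of forms $s\in T_d$. Given $s$, choose a nonzero $H$-ideal $J$ that multiplies the finitely many coefficients of $s$, which lie in $F$, into $A$. By \eqref{E:vanish}, $s$ vanishes at $\xi_V(P)$ if and only if $J\Cp_s(\mathbf u)\subseteq P$ for all $\mathbf u$. This is a closed condition on $P$, and (b) is proved.

If $\cO$ is finitely generated, then $G_K$ is noetherian. Choose $V$ so that the stabilizer of $p_V(x_0)$ in $G_K$ is minimal. For every $W\supseteq V$, the stabilizer of $p_W(x_0)$ is the same subgroup scheme. So $X_W\to X_V$ is an isomorphism over $K$, and hence over $F$. Part (a) follows with $X_0=X_V$. \qed

\subsection{The generic family}
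We now identify the family that lies over the generic points.

\begin{prop}\label{P:generic}
\leavevmode
\begin{enumerate}
\item[(a)] The kernel $\eta$ of the multiplication map $A\otimes Z\to AZ$ belongs to $\cX(Z)$.
\item[(b)] The only $H$-ideals of $Z$ are $0$ and $Z$. Every finitely generated $H$-equivariant $Z$-module is projective.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Let $Z_V$ be the artinian ring that is the product of the local rings of $X_V$ at its generic points. The transition maps are flat, so they send generic points to generic points. Put $Z_0=\varinjlim Z_V$. Proposition~\ref{P:represent}(a) gives a family $\eta_0\in\cX(Z_0)$. Write $j\colon A\to B_0$ for $j_{\eta_0}\colon A\to B_{\eta_0}$. We verify the hypotheses of Lemma~\ref{L:between}.

Suppose that $j(a)=0$. For some $W$ containing $a$, the section of $\cE_W|_{X_W}$ defined by $a$ is then zero in the stalks at all generic points. Since $X_W$ has no embedded points, the section is zero. Hence $j_y(a)=0$ for every family $y$, and \eqref{E:injective} gives $a=0$. So we may regard $A$ as a subring of $B_0=AZ_0$.

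Let $\lambda\in Z_V$. The schemes $X_V$ and $Y_V$ have the same generic points. By graded prime avoidance, some form $t_0$ of positive degree vanishes at none of them. The ring $Z_V$ is obtained from the coordinate ring of the affine open set $\{t_0\neq0\}\subseteq Y_V$ by inverting all elements outside the minimal primes. Thus $\lambda=s/t$ for some $s,t\in T_d$, where $t$ vanishes at no generic point.

A projective module of constant rank over $Z_V$ is free, so \eqref{E:value} applies to $\eta_0$, and $t(\eta_0)$ is a unit. It shows that $\lambda\,j\Cp_t(\mathbf u)=j\Cp_s(\mathbf u)$, and that the elements $j\Cp_t(\mathbf u)$ span $J_V^dB_0$ over $Z_0$. Choose a nonzero $H$-ideal $J$ that multiplies the coefficients of $s$ and $t$ into $A$, and put $N=\sum_{\mathbf u}J\Cp_t(\mathbf u)$. This is an ideal of $A$ with $\lambda N\subseteq A$, and $NB_0=JJ_V^dB_0$ is dense. For a general element $\sum a_i\lambda_i\in B_0$, the product of the ideals found for the $\lambda_i$ has the properties required in Lemma~\ref{L:between}.

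That lemma identifies $Z_0$ with a subring of $Z$, and $B_0$ with $AZ_0\subseteq AZ$. Let $\eta'$ be the base change of $\eta_0$ to $Z$. We have a $Z$-linear surjection of algebras $B_{\eta'}\to AZ$. If $b\in V_{\eta'}$ lies in its kernel, then Lemma~\ref{L:cramer} gives $\ct(b)J_V=0$ in $AZ$. As $J_V$ is dense in $A$, we get $\ct(b)=0$, so $b=0$. Thus $\eta=\eta'$ is a family. The $F$-structure that it induces is the inclusion $F\subseteq Z$.

(b) Let $\fa\neq0$ be an $H$-ideal of $Z$. Then $J=A\cap\fa AZ$ is a nonzero $H$-ideal of $A$. Proposition~\ref{P:content}(a), applied to $\eta$, gives $Z=\ct(J)\subseteq\fa$.

The last assertion is proved by a known argument with Fitting ideals; compare \cite{Sk}. If $M$ is a finitely generated equivariant module, then $\Phi_D$ is a semilinear automorphism of the $Z\otimes D^*$-module $M\otimes D^*$. Fitting ideals commute with base change, so those of $M$ are $H$-stable by \S\ref{SS:PhiD}. Each of them is therefore $0$ or $Z$. This makes $M$ locally free of constant rank \cite[Tag 07ZD]{St}.
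\end{proof}

\subsection{Proof of Theorem~\ref{T:strat}}
Put $C=Z\otimes\cO$ and $B=AZ\otimes\cO$. Both are $H$-module algebras, and $B$ is the algebra of the family $\eta_C$. Contents of subsets of $B$ will be taken with respect to this family. For ideals $J$ of $A$ and $\fq$ of $C$, define ideals
\[
c(J)=\ct\big(\Psi(J\otimes\cO)\big),\qquad p(\fq)=\{a\in A\mid\Psi(a)\in\fq B\}.
\]
Both maps preserve inclusions, and
\begin{equation}\label{E:galois}
c(J)\subseteq\fq\iff J\subseteq p(\fq).
\end{equation}
Proposition~\ref{P:content}(b) gives $c(JJ')=c(J)c(J')$. If $J$ is a nonzero $H$-ideal, then $\Psi(J\otimes\cO)=J\otimes\cO$, so $c(J)=C$ by Proposition~\ref{P:content}(a).

\subsubsection{}\label{SSS:stable}
\emph{Each $c(J)$ is an $H$-ideal.}
The subspace $M=\Psi(J\otimes\cO)$ is $H$-stable by \eqref{E:LNY}. Contents commute with base change, so $c(J)\otimes D^*$ is the smallest ideal $\fa$ of $C\otimes D^*$ with $M\otimes D^*\subseteq\fa(B\otimes D^*)$. The automorphism $\Phi_D$ of $B\otimes D^*$ maps $M\otimes D^*$ and $C\otimes D^*$ onto themselves. Hence it does the same to $c(J)\otimes D^*$.

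\subsubsection{}\label{SSS:torsion}
\emph{If $N$ is a dense ideal of $A$ and $\fq$ is an $H$-ideal of $C$, then $\ct(N)$ annihilates no nonzero element of $C/\fq$.}
We have $\ct(N)=\fa C$, where $\fa\subseteq Z$ is the content of $N$ for $\eta$. Since $N\subseteq\fa AZ$, the ideal $\fa$ has zero annihilator in $Z$, and hence in every projective $Z$-module. The module $C/\fq$ is the union of the images of $Z\otimes U$, where $U$ runs over the finite-dimensional $H$-submodules of $\cO$. These images are projective by Proposition~\ref{P:generic}(b).

\subsubsection{}\label{SSS:cp}
\emph{We have $c(p(\fq))=\fq$ for every $H$-ideal $\fq$ of $C$.}
Put $J=p(\fq)$, so that $c(J)\subseteq\fq$. Since $\fq B\cap(A\otimes\cO)$ is an $H$-ideal, \eqref{E:LNY} gives
\begin{equation}\label{E:contract}
\fq B\cap(A\otimes\cO)=\Psi(J\otimes\cO).
\end{equation}
Let $q\in\fq$, and choose a dense ideal $N$ of $A$ with $Nq\subseteq A\otimes\cO$. Then $Nq\subseteq\Psi(J\otimes\cO)$. Taking contents, we obtain $\ct(N)q\subseteq c(J)$. By \S\ref{SSS:stable} and \S\ref{SSS:torsion}, this forces $q\in c(J)$.

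\subsubsection{}\label{SSS:pc}
\emph{We have $p(c(P))=P$ for every $P\in\Spec_0A$.}
Take a residue field of $Z\otimes_FK_P$. By Proposition~\ref{P:represent}(b), it has an extension $L$ such that $g\eta_L=(x_P)_L$ for some $g\in G(L)$. The maps $Z\to L$ and $g\colon\cO\to L$ define $\pi\colon C\to L$. Base change along $\pi$ turns $B$ into $(A\otimes L)/\eta_L$ and turns $\Psi(a)$ into the class of $g^{-1}a$. Consequently,
\[
\pi(\ct(\Psi a))=0\iff a\in g\eta_L\iff a\in P\qquad(a\in A).
\]
This says that $P=p(\Ker\pi)$. By \eqref{E:galois} we have $c(P)\subseteq\Ker\pi$, and so $P\subseteq p(c(P))\subseteq p(\Ker\pi)=P$.

\subsubsection{}
\emph{The homeomorphism.}
Let $\fq\in\HSpec C$. Since $c$ is multiplicative and takes $H$-ideals as values, \eqref{E:galois} shows that $JJ'\subseteq p(\fq)$ implies $J\subseteq p(\fq)$ or $J'\subseteq p(\fq)$. Also, $p(\fq)$ contains no nonzero $H$-ideal $J$, because $c(J)=C$ for such $J$. Thus $p(\fq)\in\Spec_0A$.

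Let $P\in\Spec_0A$. The $H$-ideal $c(P)$ is proper by \S\ref{SSS:pc}. If $\fq\fq'\subseteq c(P)$ for $H$-ideals $\fq,\fq'$, then $p(\fq)p(\fq')\subseteq p(\fq\fq')\subseteq P$. Say $p(\fq)\subseteq P$. Then $\fq=c(p(\fq))\subseteq c(P)$ by \S\ref{SSS:cp}. Thus $c(P)\in\HSpec C$.

Hence $c$ and $p$ are inverse order isomorphisms between $\Spec_0A$ and $\HSpec C$, which gives (i). Moreover, $P\supseteq J$ is equivalent to $c(P)\supseteq c(J)$, and every $H$-ideal of $C$ has the form $c(J)$. So $c$ is a homeomorphism.

\subsubsection{}
\emph{Property \textup{(ii)}.}
Put $\fq=c(P)$ and $\overline B=B/\fq B$. Then $\overline B$ is the algebra of a family over $C/\fq$, so $\cC\overline B\cong\cC(C/\fq)$ by Proposition~\ref{P:content}(d). By \eqref{E:contract}, the image $E$ of $A\otimes\cO$ in $\overline B$ is
\[
E=(A\otimes\cO)/\Psi(P\otimes\cO)\cong(A/P)\otimes\cO.
\]
For $b\in\overline B$ there is a dense ideal $N$ of $A$ with $Nb+bN\subseteq E$. The ideal $N\overline B$ is dense by \S\ref{SSS:torsion} and Proposition~\ref{P:content}(b). So Lemma~\ref{L:between} applies with the ideals $NE$ and gives $\cC E\cong\cC\overline B$. This finishes the proof of Theorem~\ref{T:strat}. \qed

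\section{Realization and examples}\label{S:ex}

\subsection{Proof of Theorem~\ref{T:hom}(c)}
Let $X\subseteq\operatorname{Proj}\operatorname{Sym}_FU$ be a homogeneous space over a field $F\supseteq k$. Let $S=\bigoplus S_n$ be the quotient of $\operatorname{Sym}_FU$ by the forms that vanish on $X$. Let $k\langle u,v\rangle=\bigoplus M_n$ be the free algebra, graded by degree and with trivial $H$-action. Put
\[
A=\bigoplus_{n\ge0}S_n\otimes M_n.
\]
The action of $H$ on $A$ is locally finite with coefficient Hopf algebra $\cO$. A point $\zeta\in X(R)$, with associated invertible $R$-module $\mathcal L$, gives a surjection
\[
A\otimes R\longrightarrow\bigoplus_{n\geq0}\mathcal L^{\otimes n}\otimes M_n.
\]
Let $x(\zeta)$ be its kernel. The construction is $G(R)$-equivariant, and it commutes with base change because the target is flat.

Suppose that $R=L$ is a field. The target is then $L\langle u,v\rangle$, a domain with extended center $L$ \cite{Kh}. So $P=x(\zeta)\cap A$ is prime. An $H$-stable space of forms that vanish at $\zeta$ vanishes on the orbit $X_L$, and therefore $P\byH=0$. Thus $A$ is $H$-prime, and (C) shows that $x(\zeta)$ is a family. For general $R$, it follows from (O3) and faithful flatness that $x(\zeta)$ is again a family.

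Let $X_0$ be the homogeneous space over $F_0=(\cC A)^H$ that represents families, as in Proposition~\ref{P:represent} and \S\ref{SS:proofhom}. We have $F=S_0\subseteq F_0$, and $\zeta\mapsto x(\zeta)$ defines an equivariant $F$-morphism $f\colon X\to X_0$. It induces an $F$-algebra map from $F_0$ to the ring of invariant regular functions on $X$. That ring is $F$, so $F_0=F$. The degree one part of $x(\zeta)$ determines $\zeta$, so $f$ is a monomorphism. It is also faithfully flat by (O2), and it is of finite type. Hence it is an isomorphism. \qed

\subsection{Proof of Corollary~\ref{C:main}}
The scheme $X_I$ is equidimensional, of finite type over $F_I$, and of dimension at most $\dim G$. Every prime of $A$ between $I$ and $P$ has core $I$. Therefore $\operatorname{ht}(P/I)$ is the dimension of the local ring of $X_I$ at $\xi(P)$. Parts (a) and (b) now follow from Theorem~\ref{T:hom}(a), the dimension formula for schemes of finite type over a field, and the Nullstellensatz.

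In (c), the group $G$ is smooth and connected, so $X_I$ is a geometrically integral homogeneous variety. By a theorem of Rosenlicht \cite[Theorem 1]{Br}, a homogeneous variety under a split solvable group over any field is isomorphic to $\mathbb A^m\times(\mathbb A^1\setminus\{0\})^n$. \qed

\subsection{The hypotheses}\label{SS:examples}
The first example shows that Theorem~\ref{T:strat} has to be stated with $H$-primes of $C_I$, in place of the $H$-stable primes used in \cite{LNY}.

\begin{example}[Infinitesimal groups]
Let $\operatorname{char}k=p>0$ and let $H=k[\partial]/(\partial^p)$ with $\partial$ primitive. Let $\partial$ act on $A=k[t]/(t^p)$ as $d/dt$. The only $H$-ideals are $0$ and $A$, and $\Spec_0A=\{(t)\}$. The algebra $C_0=A\otimes H^*$ is local artinian. Its only prime contains $t$ but not $\partial t=1$. So $C_0$ has no $H$-stable prime, although it has exactly one $H$-prime.
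\end{example}

Theorem~\ref{T:hom}(b) implies that a prime with heart $k$ is maximal in its stratum. This consequence fails if either of the two remaining hypotheses is omitted.

\begin{example}[Without local finiteness]
Let $H=k\mathbb Z$ act on the free algebra $A=k\langle x_i\mid i\in\mathbb Z\rangle$ by shifting the generators. Each element involves only finitely many generators, so $\bigcap_i(x_i)=0$. Thus the primes $0\subsetneq(x_0)$ both lie in $\Spec_0A$. Both factor algebras are free of infinite rank, so both hearts are $k$.
\end{example}

\begin{example}[Without cocommutativity]
Let $A$ be the enveloping algebra of the nonabelian two-dimensional Lie algebra over $k=\mathbb C$. The Hopf algebra $H=A^\circ$ acts locally finitely by $h.a=a_1\langle h,a_2\rangle$. Since $H$ separates the points of $A$, every $H$-ideal is a right coideal, and hence equals $0$ or $A$. So $\Spec A$ is a single stratum. The quotient division ring of $A$ is that of the first Weyl algebra, so the zero ideal has heart $\mathbb C$. It is properly contained in the augmentation ideal.
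\end{example}

\end{document}
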